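# A short proof of global existence for quasi-incompressible two-phase flow with a singular potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fei, Fei, Liu and Wu proved that the Navier–Stokes/Cahn–Hilliard system with mass-averaged velocity, unmatched densities and a strongly singular potential has global weak solutions on the three-dimensional torus. We give a short, self-contained proof. It uses one system of ordinary differential equations, one pressure estimate and one limit of approximate solutions. The potential is not regularized, and no artificial terms are added. The same proof allows general phase-dependent viscosities and needs no monotonicity of the second derivative of the potential.

## 1. Introduction

### The theorem

Let $\mathbb T^3=\mathbb R^3/\mathbb Z^3$ and $Q=\mathbb T^3\times(0,T)$ with $0<T<\infty$. Consider two fluids with densities $0<\rho_1<\rho_2=1$, and put $\alpha=\frac{1-\rho_1}{1+\rho_1}$ and $\zeta=1+\frac1\alpha$. The phase field $\phi\in(-1,1)$ determines the density $\rho=\rho(\phi)\in(\rho_1,1)$ by
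$$
\rho=\rho_1\frac{1+\phi}2+\frac{1-\phi}2,\qquad\text{that is,}\qquad \zeta\rho=\frac1\alpha-\phi. \tag{1}
$$
The model, due to [12, 14], is
$$
\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)+\nabla p=\operatorname{div}S-\phi\nabla\mu, \tag{2}
$$
$$
\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad
\partial_t\phi+\operatorname{div}(\phi u)=\Delta(\mu+\alpha p),\qquad
\mu=-\Delta\phi+F'(\phi). \tag{3}
$$
Write $Du=\frac12(\nabla u+\nabla u^\top)$. We make two assumptions.

**(S)** $S=2\nu(\phi)Du+\lambda(\phi)(\operatorname{div}u)I$, where $\nu,\lambda\in C^1([-1,1])$, $\nu>0$ and $\lambda+\frac23\nu\ge0$.

**(F)** $F(s)=G(s)-\frac\omega2s^2$, where $\omega\in\mathbb R$, the function $G\in C^2(-1,1)$ is convex, and
$$\liminf_{|s|\to1}\,(1-s^2)^{3/2}G(s)>0.$$

We set $F=G=+\infty$ outside $(-1,1)$. We write $\int$ for integration over $\mathbb T^3$, $\iint$ for integration over $Q$, and $L^r(Y)$ for $L^r(0,T;Y)$. The energy is
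$$E(u,\phi)=\int\Big(\tfrac12\rho|u|^2+\tfrac12|\nabla\phi|^2+F(\phi)\Big).$$

**Theorem.** *Assume (S) and (F). Let $u_0\in L^2$ and $\phi_0\in H^1$ with $F(\phi_0)\in L^1$. Put $\rho_0=\rho(\phi_0)$ and $E_0=E(u_0,\phi_0)$. Then there exists $(u,\phi,\mu,p)$ with the following properties.*

**(a)** *We have $|\phi|<1$ a.e. in $Q$, the map $\phi:[0,T]\to H^1$ is bounded and weakly continuous, and*
$$u\in L^\infty(L^2)\cap L^2(H^1),\qquad \phi\in L^2(H^2)\cap W^{1,4/3}(L^2),$$
$$\mu+\alpha p\in L^\infty(H^1)\cap L^2(H^2),\qquad \mu,\ p,\ F'(\phi)\in L^1(Q).$$

**(b)** *For every $w\in C_c^\infty(\mathbb T^3\times[0,T);\mathbb R^3)$,*
$$
\begin{aligned}
\int\rho_0u_0\cdot w(0)&+\iint\Big[\rho u\cdot\partial_tw+(\rho u\otimes u-S+\nabla\phi\otimes\nabla\phi):\nabla w\Big]\\
&+\iint\Big(p+\phi\mu-\tfrac12|\nabla\phi|^2-F(\phi)\Big)\operatorname{div}w=0 .
\end{aligned}
$$

**(c)** *Equations (1) and (3) hold a.e. in $Q$. Moreover $\phi(0)=\phi_0$, and $\int\phi(t)=\int\phi_0$ for all $t\in[0,T]$.*

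**(d)** *For a.e. $t$,*
$$E(u(t),\phi(t))+\int_0^t\!\!\int\big(S:\nabla u+|\nabla(\mu+\alpha p)|^2\big)\le E_0 .$$

**(e)** *For a.e. $t$, the Bresch–Desjardins estimate*
$$E\big(u(t)+\nabla\ln\rho(t),\phi(t)\big)+\int_0^t\!\!\int\big(\rho|Du|^2+|\nabla(\mu+\alpha p)|^2+\zeta^2|\Delta\rho|^2\big)\le C$$
*holds, with $C$ depending only on $E_0$, $T$ and the model data $\alpha,F,\nu,\lambda$.*

### Previous results

Abels [1] constructed weak solutions of the related Lowengrub–Truskinovsky model with a regular potential and a $p$-Laplacian regularization. For (2)–(3), Fei, Fei, Han and Liu obtained local strong solutions [7]. They also obtained global weak solutions for a regular potential with a fractional Laplacian regularization [8]. See [2] for a recent account of the subject.

The best previous global existence result for the unregularized system is the main theorem of Fei, Fei, Liu and Wu [9]. It gives (a)–(e) when $S=\rho Du$ and the following conditions hold:

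- $G''>0$, and $G'(s)\to\pm\infty$ as $s\to\pm1$;
- $G''$ is nondecreasing near $1$ and nonincreasing near $-1$;
- $\liminf_{|s|\to1}|G(s)|(1-s^2)^\beta>0$ for some $\beta\ge3/2$.

A convex function on $(-1,1)$ is bounded below, so these conditions imply (F). Thus the theorem above, with $\nu=\rho/2$ and $\lambda=0$, contains theirs.

The proof in [9] is the only earlier one we know. It regularizes the potential, adds five artificial terms, and solves a semi-Galerkin problem by a fixed point theorem. It then takes three successive limits, which require an approximate Bresch–Desjardins identity and four pressure lemmas.

### What is new

Our main contribution is a shorter proof, built on three observations.

1. Take $\phi$ and the momentum $\rho u$ to be trigonometric polynomials, and project the momentum equation *after dividing it by $\rho$*. Then the continuity equation is exact, and both $\rho u$ and $\nabla\rho$ are admissible test functions. They give the energy estimate and the $H^2$ estimate directly.
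2. Under (F), a trigonometric polynomial of finite energy cannot touch $\pm1$. So the singular potential can be used as it is.
3. A nonlinear function of $\phi$ can be moved into the Galerkin space by the Fejér kernel, with a correction that gives the error a favourable sign. One such test function yields both the $L^1$ bound and the uniform integrability of $G'(\phi)$.

The general viscosities and the weaker hypothesis (F) are by-products. As in [9], the logarithmic potential is not covered.

Several ingredients have precedents. The elimination of $p$ follows [8, 9]. Egger [6] used a Galerkin method in density and momentum, with the equation divided by the density, for one-dimensional pipe flow. Testing with the density gradient goes back to Bresch, Desjardins and Lin [5]. Observation 2 resembles the positivity argument for thin films in [4]. Testing with the inverse divergence of an unbounded function of the density comes from [10, 11] and is also used in [9]. The convexity argument in Section 6 is in the spirit of Alt and Luckhaus [3]. No result of these papers is used below.

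Besides textbook facts, we need only the Aubin–Lions–Simon lemma [13, Corollary 4]:

> Let $Y_0\subset Y\subset Y_1$ be continuously embedded Banach spaces, the first embedding being compact. A sequence bounded in $L^2(Y_0)$, with time derivatives bounded in $L^1(Y_1)$, is relatively compact in $L^2(Y)$. A sequence bounded in $L^\infty(Y_0)$, with time derivatives bounded in $L^r(Y_1)$ for some $r>1$, is relatively compact in $C([0,T];Y)$.

## 2. Notation and reformulation

We write $\|\cdot\|_r$ for the norm of $L^r(\mathbb T^3)$, and $\Delta^{-1}$ for the inverse Laplacian on functions of mean zero. Constants $C$ depend only on the quantities listed in (e). Adding a constant to $F$ does not affect the theorem, so we assume
$$G\ge0=G(s_0)\qquad\text{for some }s_0\in(-1,1).$$

**The velocity equation.** Given $u$, put
$$q=\Delta^{-1}\operatorname{div}u .$$
Then $\int u\cdot\nabla q=\|\nabla q\|_2^2$, and $\|q\|_{H^{k+1}}\le C\|u\|_{H^k}$ for $k=0,1$.

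By (1), the first two equations in (3) hold if
$$\partial_t\phi=\zeta\operatorname{div}(\rho u),\qquad \mu+\alpha p=q/\alpha. \tag{4}$$
In that case $\nabla p+\phi\nabla\mu=\alpha^{-2}\nabla q-\zeta\rho\nabla\mu$. So (2), divided by $\rho$, formally reads $\partial_tu=\zeta\nabla G'(\phi)+R$, where
$$R=\rho^{-1}\big(\operatorname{div}S-\alpha^{-2}\nabla q\big)-(u\cdot\nabla)u-\zeta\nabla(\Delta\phi+\omega\phi).$$
We also write $R=\operatorname{div}A+b$, with
$$A=\rho^{-1}S-\zeta(\Delta\phi+\omega\phi)I,\qquad b=\rho^{-2}S\nabla\rho-(u\cdot\nabla)u-\alpha^{-2}\rho^{-1}\nabla q. \tag{5}$$

**The Fejér operator.** Let $X_N$ be the space of real trigonometric polynomials with frequencies $n\in\mathbb Z^3$, $\max_i|n_i|<N$. Let $K_N:L^1\to X_N$ be the Fourier multiplier with symbol $\prod_{i=1}^3(1-|n_i|/N)_+$. It is convolution with an even kernel $k_N\ge0$ of integral one.

Thus $K_N$ is self-adjoint, commutes with derivatives, and has norm at most one on every $L^r$ and $H^s$. Also $K_Nf\to f$ in $L^2$ for $f\in L^2$. The symbol differs from $1$ by at most $\sum_i|n_i|/N\le2\pi|n|/N$, so
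$$\|f-K_Nf\|_2\le N^{-1}\|\nabla f\|_2. \tag{6}$$

## 3. The approximation

We look for $\phi(t)\in X_N$ with $\max|\phi(t)|<1$, and for $m(t)\in X_N^3$. Set $\rho=\rho(\phi)$, $u=m/\rho$ and $\mu=-\Delta\phi+F'(\phi)$, and define $S,q,R,A,b$ as above. The scheme is
$$\partial_t\phi=\zeta\operatorname{div}m,\qquad \phi(0)=K_N\phi_0,\qquad m(0)=K_N(\rho_0u_0), \tag{7}$$
$$\int\partial_tu\cdot v=\int\big(\zeta\nabla G'(\phi)+R\big)\cdot v\qquad\text{for all }v\in X_N^3. \tag{8}$$
We omit the index $N$ on the solution when no confusion can arise. The equation in (7) is exactly $\partial_t\rho+\operatorname{div}(\rho u)=0$, or equivalently
$$\partial_t\phi=\zeta\rho\operatorname{div}u-u\cdot\nabla\phi. \tag{9}$$

**Lemma 1.** *The scheme has a $C^1$ solution on $[0,T]$. It satisfies*
$$E(u(t),\phi(t))+\int_0^t\!\!\int\big(S:\nabla u+\alpha^{-2}|\nabla q|^2\big)\le E_0+\frac\omega2\big(\|\phi_0\|_2^2-\|K_N\phi_0\|_2^2\big), \tag{10}$$
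$$\sup_{t}\Big(\|u\|_2+\|\phi\|_{H^1}+\int G(\phi)\Big)+\|u\|_{L^2(H^1)}\le C. \tag{11}$$

*Proof.* We have $\partial_tu=\rho^{-1}\partial_tm+\rho^{-2}m\operatorname{div}m$, and the quadratic form $v\mapsto\int\rho^{-1}|v|^2$ is positive definite on $X_N^3$. The right side of (8) equals
$$\int\big(-\zeta G'(\phi)\operatorname{div}v-A:\nabla v+b\cdot v\big).$$
Hence (7)–(8) is an ordinary differential equation with a $C^1$ vector field on the open set
$$U=\{(\phi,m)\in X_N\times X_N^3:\ \max|\phi|<1\}.$$
The initial value lies in $U$ because $|\phi_0|<1$ a.e. So there is a local solution.

Take $v=m=\rho u$ in (8). By (7),
$$\int\rho u\cdot\big(\partial_tu+(u\cdot\nabla)u\big)=\frac d{dt}\int\tfrac12\rho|u|^2,$$
$$\zeta\int\nabla\mu\cdot m=-\int\mu\,\partial_t\phi=-\frac d{dt}\int\big(\tfrac12|\nabla\phi|^2+F(\phi)\big).$$
Thus the left side of (10) is constant in time. At $t=0$, (10) is Jensen's inequality for the convex function $(m,s,z)\mapsto\frac{|m|^2}{2\rho(s)}+\frac12|z|^2+G(s)$.

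Next,
$$S:\nabla u=2\nu\,\big|Du-\tfrac13(\operatorname{div}u)I\big|^2+\big(\lambda+\tfrac23\nu\big)(\operatorname{div}u)^2, \tag{12}$$
and integration by parts gives
$$2\big\|Du-\tfrac13(\operatorname{div}u)I\big\|_2^2=\|\nabla u\|_2^2+\tfrac13\|\operatorname{div}u\|_2^2.$$
Since $|\phi|<1$ and $\rho>\rho_1$, (10) implies (11) on the interval of existence.

It remains to show that the solution stays in a compact subset of $U$. By (11), $m$ is bounded. Fix $t$, and let $|\phi(t)|$ attain its maximum $1-\varepsilon$ at $x_0$. Then $\nabla\phi(x_0)=0$. As $X_N$ is finite-dimensional, $|\nabla^2\phi|\le C_N$ with $C_N$ independent of $t$. Therefore
$$1-|\phi(x_0+y)|\le\varepsilon+C_N|y|^2.$$
By (F), $(1-|s|)^{-3/2}\le C(1+G(s))$, and so
$$\int_{|y|<1/2}\frac{dy}{(\varepsilon+C_N|y|^2)^{3/2}}\le C\int\big(1+G(\phi)\big)\le C .$$
The left side tends to infinity as $\varepsilon\to0$. Hence $\varepsilon\ge\varepsilon_N>0$ independently of $t$, and the solution extends to $[0,T]$. ∎

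**Lemma 2.** *We have*
$$\|\phi\|_{L^2(H^2)}+\|\partial_t\phi\|_{L^{4/3}(L^2)}+\|R\|_{L^1(H^{-1})}\le C. \tag{13}$$

*Proof.* The continuity equation and integration by parts give
$$\int\partial_tu\cdot\nabla\rho=\frac d{dt}\int u\cdot\nabla\rho-\int\operatorname{div}u\,\operatorname{div}(\rho u),$$
$$\int\big((u\cdot\nabla)u\big)\cdot\nabla\rho=-\int\rho\,\nabla u:\nabla u^\top+\int\operatorname{div}u\,\operatorname{div}(\rho u).$$
Taking $v=\nabla\rho=-\zeta^{-1}\nabla\phi$ in (8), we therefore obtain
$$\frac d{dt}\int u\cdot\nabla\rho+\|\Delta\phi\|_2^2=\int\Big(\rho\,\nabla u:\nabla u^\top-F''(\phi)|\nabla\phi|^2-S:\nabla^2\ln\rho-\alpha^{-2}\nabla q\cdot\nabla\ln\rho\Big).$$
Since $|\phi|<1$ and $\|\nabla^2\phi\|_2=\|\Delta\phi\|_2$,
$$\|\nabla\phi\|_4^4=-\int\phi\operatorname{div}(|\nabla\phi|^2\nabla\phi)\le3\|\nabla\phi\|_4^2\|\Delta\phi\|_2 .$$
Hence $\|\nabla^2\ln\rho\|_2\le C(\|\nabla^2\phi\|_2+\|\nabla\phi\|_4^2)\le C\|\Delta\phi\|_2$. Using $F''\ge-\omega$, (11) and Young's inequality, we get
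$$\frac d{dt}\int u\cdot\nabla\rho+\tfrac12\|\Delta\phi\|_2^2\le C\big(1+\|\nabla u\|_2^2\big).$$
As $|\int u\cdot\nabla\rho|\le C$, integration in time gives the first bound.

Now $\nabla\phi$ is bounded in $L^2(L^6)$. By (11) and interpolation, $u$ is bounded in $L^4(L^3)$. So (9) gives the second bound.

Finally, $A$ is bounded in $L^2(Q)$, and
$$\|b\|_{3/2}\le C\big(\|\nabla\phi\|_6+\|u\|_6\big)\|\nabla u\|_2+C\|u\|_2$$
is bounded in $L^1(0,T)$. Since $L^{3/2}\subset H^{-1}$, the third bound follows. ∎

## 4. The pressure estimate

**Lemma 3.** *The sequence $G'(\phi_N)$ is bounded in $L^1(Q)$ and uniformly integrable.*

*Proof.* Put $J_N=\iint|G'(\phi_N)|$. This is finite for each $N$, because $|\phi_N|\le1-\varepsilon_N$.

*Step 1: a weight adapted to $G$.* Define
$$\chi(s)=\int_{s_0}^s|G'(r)|^{2/5}\,dr,\qquad \chi_N(s)=\int_{s_0}^s\min\{N,|G'(r)|^{2/5}\}\,dr.$$
Both $G'$ and $\chi_N$ are nondecreasing and vanish at $s_0$, so $G'\chi_N\ge0$. Hölder's inequality gives $|\chi_N|\le|\chi|\le2\,G^{2/5}$. By (11),
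$$\sup_t\|\chi_N(\phi)\|_2\le C. \tag{14}$$

Moreover, $|\chi(s)|\to\infty$ as $|s|\to1$. Indeed, suppose that $\chi(1^-)<\infty$. By monotonicity of $G'$,
$$(1-s)\,G'(s)^{2/5}\le\chi(1^-)-\chi(s)\to0\qquad\text{as }s\to1.$$
Then $G'(s)=o((1-s)^{-5/2})$, so $G(s)=o((1-s)^{-3/2})$, contrary to (F). The same argument applies at $-1$.

*Step 2: the test function.* Set
$$\eta=K_N\chi_N(\phi)+N(\phi-K_N\phi)\in C^1([0,T];X_N).$$
By (6), (11) and (14), $\sup_t\|\eta\|_2\le C$.

The function $g(s)=Ns-\chi_N(s)$ is nondecreasing, and $\eta-\chi_N(\phi)=g(\phi)-K_Ng(\phi)$. Since $k_N$ is even, nonnegative and of integral one,
$$
\begin{aligned}
&\int G'(\phi)\big(\eta-\chi_N(\phi)\big)\\
&\quad=\frac12\int_{\mathbb T^3}\!\int_{\mathbb T^3}k_N(x-y)\big[G'(\phi(x))-G'(\phi(y))\big]\big[g(\phi(x))-g(\phi(y))\big]\,dx\,dy\ \ge0 .
\end{aligned}\tag{15}
$$

Let $\bar\eta=\int\eta$, and take $v=\nabla\Delta^{-1}(\eta-\bar\eta)\in X_N^3$ in (8). We have $\int\partial_tu\cdot v=-\int\eta\,\partial_tq$ and $\sup_t\|v\|_{H^1}\le C$. Integrating by parts in time and using (11) and (13), we find
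$$\zeta\iint G'(\phi)(\eta-\bar\eta)=\Big[\int q\eta\Big]_0^T+\iint R\cdot v-\iint q\,\partial_t\eta\ \le\ C-\iint q\,\partial_t\eta. \tag{16}$$

*Step 3: the time derivative.* By (9) and (7),
$$\int q\,\partial_t\eta=\int\chi_N(\phi)\operatorname{div}(u\,K_Nq)-\zeta N\int\rho u\cdot\nabla(q-K_Nq)+\zeta\int\rho\,\chi_N'(\phi)\,(K_Nq)\operatorname{div}u .$$
By (14), the first term is at most
$$C\big(\|q\|_\infty\|\operatorname{div}u\|_2+\|u\|_4\|\nabla q\|_4\big)\le C\|u\|_{H^1}^2$$
in absolute value. By (6), the second is at most $\zeta\|u\|_2\|\nabla^2q\|_2\le C\|u\|_{H^1}^2$. So both are bounded in $L^1(0,T)$.

For the third term, the embedding $H^{6/5}\subset L^{10}$ and interpolation give
$$\|q\|_{10}^{10}\le C\|q\|_{H^1}^8\|q\|_{H^2}^2\le C\|u\|_{H^1}^2.$$
Since $0\le\chi_N'\le|G'|^{2/5}$ and $\frac25+\frac1{10}+\frac12=1$, the $L^1(0,T)$ norm of the third term is at most
$$\zeta\,J_N^{2/5}\,\|q\|_{L^{10}(Q)}\|\operatorname{div}u\|_{L^2(Q)}\le CJ_N^{2/5}.$$
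Combining these bounds with (15), (16) and $|\bar\eta|\le C$, we obtain
$$\iint|G'(\phi_N)|\,|\chi_N(\phi_N)|\le C_1(1+J_N), \tag{17}$$
where $C_1$ is independent of $N$.

*Step 4: conclusion.* For $0<\varepsilon<1-|s_0|$, let
$$L_\varepsilon=\max_{|s|\le1-\varepsilon}|G'(s)|,\qquad M_\varepsilon=\min\{|\chi(1-\varepsilon)|,\,|\chi(-1+\varepsilon)|\}.$$
By Step 1, $M_\varepsilon\to\infty$ as $\varepsilon\to0$. If $N\ge L_\varepsilon^{2/5}$, then $\chi_N=\chi$ on $[-1+\varepsilon,1-\varepsilon]$, and so $|\chi_N|\ge M_\varepsilon$ outside this interval. For small $\varepsilon$, such $N$, and every measurable $B\subset Q$, (17) gives
$$\iint_B|G'(\phi_N)|\le L_\varepsilon|B|+\frac{C_1}{M_\varepsilon}(1+J_N). \tag{18}$$
Taking $B=Q$ and one $\varepsilon$ with $M_\varepsilon\ge2C_1$ shows that $\sup_NJ_N<\infty$. Then (18), with $\varepsilon$ arbitrarily small, gives uniform integrability. For each $\varepsilon$ only finitely many indices are excluded, and for these $G'(\phi_N)$ is a bounded function. ∎

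## 5. Passage to the limit

We say that a sequence *converges boundedly* if it is bounded in $L^\infty$ and converges in measure. Multiplication by such a sequence preserves strong convergence in $L^1$ and $L^2$, and weak convergence in $L^2$. We pass to subsequences without relabelling.

**Compactness.** By (11), (13) and the Aubin–Lions–Simon lemma,
$$\phi_N\to\phi\quad\text{in }C([0,T];L^2)\cap L^2(H^1)\text{ and a.e. in }Q.$$
Fatou's lemma gives $\sup_t\int G(\phi)\le C$, so $|\phi|<1$ a.e. Lemma 3 and Vitali's theorem then yield
$$G'(\phi_N)\to G'(\phi)\quad\text{in }L^1(Q). \tag{19}$$

By (8), $\partial_tK_Nu_N=K_N\big(\zeta\nabla G'(\phi_N)+R_N\big)$. This is bounded in $L^1(H^{-3})$, because $L^1\subset H^{-2}$. Also $K_Nu_N$ is bounded in $L^2(H^1)$, so it is relatively compact in $L^2(Q)$. By (6), $\|u_N-K_Nu_N\|_{L^2(Q)}\le C/N$. Hence
$$u_N\to u\quad\text{in }L^2(Q).$$

The sequences $u_N$, $\phi_N$ and $\partial_t\phi_N$ also converge weakly, or weakly-$*$, in the spaces appearing in (11) and (13). Their limits obey the same bounds. From now on $\rho,S,q,A,b$ denote the quantities built from the limit $(u,\phi)$. Then $S_N$, $\nabla q_N$ and $A_N$ converge weakly in $L^2(Q)$ to $S$, $\nabla q$ and $A$, and $b\in L^1(Q)$.

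**Proof of (a) and (c).** Define
$$\mu=-\Delta\phi+F'(\phi),\qquad p=\alpha^{-2}q-\alpha^{-1}\mu. \tag{20}$$
Then $\mu+\alpha p=q/\alpha$, and the memberships in (a) follow from the bounds above. The map $\phi$ is bounded in $H^1$ and continuous in $L^2$, hence weakly continuous in $H^1$.

The equation in (7) passes to the limit in distributions. Both sides of the limit equation lie in $L^{4/3}(L^2)$, so (4), and hence (3), holds a.e. The initial condition and the identity $\int\phi_N(t)=\int\phi_0$ pass to the limit by convergence in $C([0,T];L^2)$.

**Proof of (d) and (e).** Along a subsequence, $(u_N(t),\phi_N(t))\to(u(t),\phi(t))$ in $L^2\times H^1$ for a.e. $t$. The right side of (10) tends to $E_0$. On the left we use Fatou's lemma for $G$. By (12), the dissipation is a sum of squared $L^2$ norms of weakly convergent sequences, so it is lower semicontinuous. This proves (d).

Since $|\nabla\ln\rho|\le C|\nabla\phi|$ and $\zeta\Delta\rho=-\Delta\phi$, property (e) follows from the bounds (11) and (13).

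**The limit velocity equation.** Let $V$ be the space of bounded vector fields $v\in W^{1,1}(L^2)\cap L^2(H^1)$ with $v(T)=0$. For $v\in V$, put
$$\Lambda(v)=\int u_0\cdot v(0)+\iint\big(u\cdot\partial_tv-A:\nabla v+b\cdot v\big).$$
We claim that
$$\Lambda(v)=\zeta\iint G'(\phi)\operatorname{div}v\qquad\text{for all }v\in V\text{ with }\operatorname{div}v\in L^\infty(Q). \tag{21}$$

To see this, test (8) with $v_N=K_Nv$ and integrate in time:
$$\int u_N(0)\cdot v_N(0)+\iint\big(u_N\cdot\partial_tv_N-A_N:\nabla v_N+b_N\cdot v_N\big)=\zeta\iint G'(\phi_N)\operatorname{div}v_N.$$
Here $v_N\to v$ in $W^{1,1}(L^2)\cap L^2(H^1)$, and both $v_N$ and $\operatorname{div}v_N$ converge boundedly. Also $u_N(0)=K_N(\rho_0u_0)/K_N\rho_0\to u_0$ in $L^2$. So the first three terms converge, and the right side converges by (19).

By (5), each term of $b_N\cdot v_N$ is a product of three factors:

- one converging weakly in $L^2(Q)$, namely $S_N$, $\nabla u_N$ or $\nabla q_N$;
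- one converging strongly in $L^2(Q)$, namely $\nabla\rho_N$, $u_N$ or $1$;
- one converging boundedly.

Thus $\iint b_N\cdot v_N\to\iint b\cdot v$, which proves (21).

## 6. The momentum equation

It remains to prove (b), that is, to multiply the velocity equation by $\rho$. We cannot insert $v=\rho w$ in (21) directly, because $\nabla\rho$ need not be bounded. Convexity supplies the required chain rule.

**Lemma 4.** *For every $w\in C_c^\infty(\mathbb T^3\times[0,T);\mathbb R^3)$,*
$$\Lambda(\rho w)=\iint\big(\zeta\rho\,G'(\phi)+G(\phi)\big)\operatorname{div}w. \tag{22}$$

*Proof.* Every scalar test function is a difference of two nonnegative ones. By linearity we may therefore assume $w=\psi e$, where $\psi\ge0$ and $e$ is a coordinate vector. For $h\ne0$, put
$$\delta_hf(x)=\frac{f(x+he)-f(x)}h,\qquad \rho^h(x,t)=\int_0^1\rho(x+\theta he,t)\,d\theta.$$
Then $\rho^hw\in V$ and $\partial_e\rho^h=\delta_h\rho$. Hence
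$$\zeta\operatorname{div}(\rho^hw)=\zeta\rho^h\partial_e\psi-\psi\,\delta_h\phi\in L^\infty(Q).$$

For $h>0$, convexity gives $G'(\phi)\,\delta_h\phi\le\delta_h\big(G(\phi)\big)$. Using (21) and the identity $\int\psi\,\delta_hf=-\int f\,\delta_{-h}\psi$, we get
$$\Lambda(\rho^hw)\ \ge\ \iint\big(\zeta\rho^h\,G'(\phi)\,\partial_e\psi+G(\phi)\,\delta_{-h}\psi\big).$$
For $h<0$, the same argument gives the reverse inequality.

As $h\to0$, we have $\rho^h\to\rho$ boundedly and in $W^{1,1}(L^2)\cap L^2(H^1)$, and $\delta_{-h}\psi\to\partial_e\psi$ uniformly. So the two sides converge to the two sides of (22). Letting $h\downarrow0$ and $h\uparrow0$ gives equality. ∎

We now expand $\Lambda(\rho w)$ using (5). The regularity in (a) justifies the following product rules, the first of which also uses the continuity equation:
$$u\cdot\partial_t(\rho w)-\big((u\cdot\nabla)u\big)\cdot\rho w=\rho u\cdot\partial_tw-\operatorname{div}(\rho u\otimes u)\cdot w,$$
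$$-\rho^{-1}S:\nabla(\rho w)+\rho^{-2}(S\nabla\rho)\cdot\rho w=-S:\nabla w,$$
$$\zeta\operatorname{div}(\rho w)=\zeta\rho\operatorname{div}w-\nabla\phi\cdot w,$$
$$(\Delta\phi+\omega\phi)\nabla\phi=\operatorname{div}(\nabla\phi\otimes\nabla\phi)-\nabla\big(\tfrac12|\nabla\phi|^2-\tfrac\omega2\phi^2\big).$$
Substituting them into (22) and integrating by parts, we obtain
$$
\begin{aligned}
\int\rho_0u_0\cdot w(0)&+\iint\Big[\rho u\cdot\partial_tw+(\rho u\otimes u-S+\nabla\phi\otimes\nabla\phi):\nabla w\Big]\\
&+\iint\Big(\alpha^{-2}q-\zeta\rho\mu-\tfrac12|\nabla\phi|^2-F(\phi)\Big)\operatorname{div}w=0 .
\end{aligned}
$$
By (1) and (20), $\alpha^{-2}q-\zeta\rho\mu=p+\phi\mu$. This is (b), and the theorem is proved. ∎
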